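\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\title[The bicanonical map of surfaces with $p_g=q=1$, $K^2=g=3$]{On the bicanonical map of surfaces with $p_g=q=1, \; K^2=g=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\newtheorem*{teoD}{Theorem D}

\newcommand{\gD}{\mathfrak{D}_0}
\newcommand{\gU}{\mathfrak{U}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dP}{\check{\mathbb{P}}^2}

\begin{document}

\begin{abstract}
Polizzi proved that the bicanonical map is birational on a dense subset of the moduli space of surfaces of general type with $p_g=q=1$, $K^2=g=3$, and he characterized the surfaces in this family that carry a genus $2$ pencil. We give short proofs of both theorems. The bicanonical map is the restriction of one fixed morphism from the symmetric cube of the Albanese curve to $\PP^3$, and a single intersection computation shows that its degree is at most $2$. This determines the degree for every surface in the family, and shows that the non-standard case occurs.
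\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a minimal surface of general type with $p_g=q=1$. Its Albanese map is a fibration over an elliptic curve $E$, and we write $g$ for the genus of the general fibre. The surfaces with $K^2=g=3$ were classified by Catanese and Ciliberto \cite{CaCi93}. Their canonical models are the divisors with at most rational double points (R.D.P.) in a linear system $|\gD|=|4D_0-F_0|$ on the symmetric product $E(3)$; see Theorem \ref{CC}. Let $\mathscr{M}$ be their moduli space.

In \cite{Pol05} Polizzi established three results about this family. The first is auxiliary, and the other two are the main theorems of that paper.

\begin{teoA}
Every base point of $|\gD|$ is one of the four points $0+\eta+2\eta$, where $\eta\in E$ has order $3$.
\end{teoA}

\begin{teoB}
Among the elements of $|\gD|$ with at most R.D.P., exactly one carries a genus $2$ pencil. This divisor $\cX$ is smooth. If $\xi\in E$ has order $2$ and
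\[
A_\xi=\{\xi+a+(\ominus a) \mid a\in E\},
\]
then $h^0(E(3),\gD\otimes\mathscr{I}_{A_\xi})=1$, and the element of $|\gD|$ containing $A_\xi$ is $\cX$.
\end{teoB}

\begin{teoC}
The surfaces whose bicanonical map is a birational morphism form a non-empty, Zariski dense subset $\mathscr{M}^0$ of $\mathscr{M}$.
\end{teoC}

The proof of Theorem B in \cite{Pol05} starts from Xiao's construction of the surfaces with a genus $2$ pencil and from his description of their singular fibres \cite{Xi85b}, and then analyses the reducible paracanonical curves. Theorem C is obtained there by excluding the degrees $2$, $3$, $4$ and $6$ one at a time. Degree $2$ is handled with Theorem B and the numerical theory of involutions, degree $3$ with Kummer's classification of quartics containing infinitely many conics, and degrees $4$ and $6$ with results of Xiao and a study of ramification divisors. We know of no other proof of either theorem.

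Here the case analysis is replaced by one observation. The double cover $E\to\PP^1$ induces a morphism $E(3)\to\PP^1(3)=\PP^3$, and the bicanonical map of each surface in $|\gD|$ is the restriction of this morphism. Two points therefore have the same image only if they differ by a change of signs $(\pm,\pm,\pm)$, and the numerical class of the surface rules out mixed signs. Let $j$ be the involution of $E(3)$ that changes all three signs. We obtain the following sharp form of Theorem C (cf.\ Corollary \ref{symmetric} and Theorem \ref{degree}).

\begin{teoD}
Let $X\in|\gD|$ have at most R.D.P. Its bicanonical map is a morphism, which is birational if $j(X)\neq X$ and has degree $2$ if $j(X)=X$. The $j$-invariant divisors in $|\gD|\cong\PP^4$ form the union of a hyperplane $\gH$ and the point $\cX$.
\end{teoD}

The paper has three parts. In Part 1 we write down a basis of $H^0(\gD)$ in Hesse coordinates, from which the action of $j$ and Theorem A can be read off. Part 2 contains the proof of Theorem C; from Part 1 it needs only Sections \ref{prelim} and \ref{equations}. In Part 3 we deduce Theorem B, constructing the genus $2$ pencil directly. Apart from textbook facts, the only inputs are the theorem of Catanese and Ciliberto and the Hesse form of a plane cubic. No result of \cite{Pol05} or \cite{Xi85b} is used.

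Polizzi asked whether a surface in this family can present the \emph{non-standard case}, that is, have a non-birational bicanonical map and no genus $2$ pencil. As a by-product we find that the general element of $\gH$ does (Proposition \ref{nonstandard}).

Several ingredients come from earlier work. The involution $j$ appears in \cite[Lemma 9.6]{Pol05}, where it is identified with the bicanonical involution under the assumption that the degree is $2$. The study of $E(3)$ through the Heisenberg group and the Hesse pencil goes back to \cite{CaCi93} and \cite{ADHPR93}. Our basis is a version, on a cover of degree $9$, of the one that Takahashi \cite{Ta98} and H.~Ishida \cite{Is06} found on a cover of degree $3$. Hesse cubics are also applied to these surfaces by M.-N.~Ishida \cite{Is13}. Lyons \cite[Section 3.1]{Ly15} combined the Takahashi--Ishida basis with Theorem A to show that the four points are indeed base points.

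\medskip
\noindent\textbf{Notations and conventions.} We work over $\mathbb{C}$. The group law of $E$ is written $\oplus$, $\ominus$, and $+$ is reserved for divisors. In the expression $0+\eta+2\eta$ the symbol $2\eta$ stands for the point $\eta\oplus\eta$. We set $\varepsilon=e^{2\pi i/3}$, and indices of coordinates are taken modulo $3$. A \emph{genus $2$ pencil} is a dominant rational map to a curve whose general fibre is irreducible of geometric genus $2$. The bicanonical map of $S$ factors through the canonical model $X$, and we denote it by $\phi$ on both surfaces. Statements of \cite{Pol05} are numbered as in the arXiv version.

\part{The linear system $|\gD|$}

\section{The symmetric cube of an elliptic curve} \label{prelim}

Let $E$ be an elliptic curve with zero $0$, and let $\pi\colon E^3\to E(3)$ be the quotient by the symmetric group $S_3$. We regard the points of $E(3)$ as effective divisors of degree $3$ on $E$. The sum map $\beta\colon E(3)\to E$ is a $\PP^2$-bundle. For $u\in E$ put
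\[
F_u=\beta^{-1}(u), \qquad D_u=\{u+a+b \mid a,b\in E\}.
\]
Each $D_u$ cuts a line on each fibre of $\beta$, and $K_{E(3)}\sim -3D_0+F_0$; see \cite[Section 1]{CaCi93}. Set $\gD=4D_0-F_0$, and let $\gU\subset|\gD|$ be the open set of divisors with at most R.D.P.

\begin{theorem}[Catanese--Ciliberto] \label{CC}
For every $E$ the set $\gU$ is non-empty. Each $X\in\gU$ is the canonical model of a minimal surface of general type $S$ with $p_g=q=1$, $K^2=g=3$, whose Albanese fibration is induced by $\beta$. Every minimal surface of general type with these invariants arises in this way, for some $E$.
\end{theorem}
\begin{proof}
See \cite[Theorem 3.1]{CaCi93}; cf.\ \cite[Theorem 2.1]{Ly15}.
\end{proof}

The involution $j$ is given by $j(a+b+c)=(\ominus a)+(\ominus b)+(\ominus c)$. It preserves $D_0$ and $F_0$, so it acts on $|\gD|$. As in \cite{Pol05}, a divisor $X$ is called \emph{symmetric} if $j(X)=X$.

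\section{Equations for the elements of $|\gD|$} \label{equations}

We recall some classical facts; see \cite[Sections 2 and 4]{AD09}. The curve $E$ can be embedded in $\PP^2$ as
\[
z_0^3+z_1^3+z_2^3=3\lambda z_0z_1z_2, \qquad \lambda^3\neq 1, \qquad 0=(0:1:-1).
\]
The nine points of $E[3]$ are cut out by $z_0z_1z_2=0$. The translations by these points are generated by $z_i\mapsto z_{i+1}$ and $z_i\mapsto\varepsilon^iz_i$, and $\ominus$ exchanges $z_1$ and $z_2$.

For $x$ in the dual plane $\dP$, let $\ell_x$ be the line with equation $L(z,x):=\sum z_ix_i=0$. Define
\[
\rho\colon E\times\dP\longrightarrow E(3), \qquad
\rho(z,x)=(a\ominus z)+(b\ominus z)+(c\ominus z), \quad\text{where } \ell_x\cdot E=a+b+c.
\]
The translations that make a given divisor of degree $3$ collinear form a coset of $E[3]$. Hence $\rho$ is the quotient by the free action of $E[3]$ on pairs (point, line), and in particular it is \'etale. This action is generated by the substitutions
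\[
\sigma\colon (z_i,x_i)\mapsto(z_{i+1},x_{i+1}), \qquad
\tau\colon (z_i,x_i)\mapsto(\varepsilon^iz_i,\varepsilon^{-i}x_i).
\]
The involution $j$ lifts to the substitution $\iota$ that exchanges the indices $1$ and $2$ in both $z$ and $x$.

\begin{proposition} \label{basis}
The pullbacks by $\rho$ of the elements of $|\gD|$ are the divisors $\{Q=0\}$, where $Q$ is a non-zero linear combination of
\begin{gather*}
Q_1=\sum z_ix_i^4, \qquad Q_2=\sum z_ix_i^2x_{i+1}x_{i+2}, \qquad Q_3=\sum z_ix_{i+1}^2x_{i+2}^2,\\
Q_4=\sum z_ix_ix_{i+1}^3, \qquad Q_5=\sum z_ix_ix_{i+2}^3.
\end{gather*}
\end{proposition}
\begin{proof}
We have $\rho^*D_0=\{L=0\}$ and $\rho^*F_0=\{z_0z_1z_2=0\}$. So the sections of $\mO(4D_0-F_0)$, viewed as rational functions, correspond to the $E[3]$-invariant functions $z_0z_1z_2\,Q/L^4$, where $Q$ is a form of bidegree $(1,4)$ in $(z,x)$. Since $\sigma$ and $\tau$ fix $L$ and $z_0z_1z_2$, the condition is that they fix $Q$. A monomial $z_ix_i^kx_{i+1}^mx_{i+2}^n$ with $k+m+n=4$ is fixed by $\tau$ if and only if $m\equiv n \pmod 3$. This leaves
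\[
(m,n)=(0,0),\ (1,1),\ (2,2),\ (3,0),\ (0,3),
\]
and summing over the orbits of $\sigma$ gives $Q_1,\dots,Q_5$.
\end{proof}

The substitution $\iota$ fixes $Q_1,Q_2,Q_3$ and exchanges $Q_4$ with $Q_5$. Symmetric divisors correspond to its eigenvectors, which gives the following.

\begin{corollary} \label{symmetric}
The symmetric elements of $|\gD|\cong\PP^4$ are those of the hyperplane $\gH$ spanned by $Q_1$, $Q_2$, $Q_3$, $Q_4+Q_5$, together with the divisor $\cX$ defined by $Q_4-Q_5$.
\end{corollary}

From now on $\cX$ denotes this divisor.

\section{Base points of $|\gD|$} \label{basepoints}

The next statement contains Theorem A and Lyons' complement to it. It is not used later.

\begin{theorem}
The base points of $|\gD|$ are exactly the four points $0+\eta+2\eta$, where $\eta$ has order $3$.
\end{theorem}
\begin{proof}
Let $(z,x)$ be a common zero of $Q_1,\dots,Q_5$. If exactly one coordinate of $x$ vanished, say $x_0$, then $Q_3,Q_4,Q_5$ would be non-zero multiples of $z_0,z_1,z_2$, which is impossible.

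Suppose that no coordinate of $x$ vanishes, and put $w_i=z_ix_i$, $a_i=x_i^3$. The equations $Q_1=Q_2=Q_3=0$ read $\sum w_ia_i=\sum w_i=\sum w_i/a_i=0$. By Vandermonde two of the $a_i$ coincide, say $a_1=a_2$. Then $(Q_1,Q_5,Q_4)=(a_0-a_1)(w_0,w_1,w_2)$, so $a_0=a_1=a_2$.

Thus $\ell_x$ is one of the twelve lines $z_i=0$ and $z_0+\varepsilon^mz_1+\varepsilon^nz_2=0$. For such $x$ every $Q_k(\cdot,x)$ is a multiple of $L(\cdot,x)$, and $Q_1(\cdot,x)\neq0$. The common zeros are therefore the pairs $(z,x)$ with $z\in\ell_x$ and $\ell_x$ one of these lines. The twelve lines cut on $E$ the cosets in $E[3]$ of the four subgroups of order $3$ \cite[Section 2]{AD09}, so $\rho$ sends these pairs to the four subgroups.
\end{proof}

\part{The bicanonical map}

\section{The degree of the bicanonical map} \label{degreesection}

Throughout this section $X\in\gU$. Let $\wp\colon E\to\PP^1$ be the quotient by $\ominus$, with $\wp(0)=\infty$, and consider the finite surjective morphism
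\[
\Phi\colon E(3)\longrightarrow\PP^1(3)=\PP^3, \qquad \Phi(a+b+c)=\wp(a)+\wp(b)+\wp(c).
\]
Let $p_1,p_2,p_3\colon E^3\to E$ be the projections and let $s\colon E^3\to E$ be the sum. Then
\[
\pi^*D_0=\sum p_i^*(0), \qquad \pi^*F_0=s^*(0).
\]

\begin{lemma} \label{restriction}
The bicanonical map of $X$ is the restriction of $\Phi$.
\end{lemma}
\begin{proof}
The divisors on $\PP^1$ that contain $\infty$ form a plane $H\subset\PP^3$. Its pullback to $E^3$ is $2\sum p_i^*(0)$, so $\Phi^*H=2D_0$. Adjunction gives $K_X\sim D_0|_X$, hence $\Phi|_X$ is defined by four sections of $2K_X$. They are linearly independent: otherwise $2D_0-X$ would be linearly equivalent to an effective divisor, whereas it has degree $-2$ on the fibres of $\beta$. Since $h^0(2K_X)=K^2+\chi(\mO_X)=4$, they form a basis.
\end{proof}

Put $Y=\pi^*X$, so that $Y\sim4\sum p_i^*(0)-s^*(0)$. The group $\{\pm1\}^3$ acts on $E^3$ by changes of sign. Let $\Delta=\{(a,a,a)\}\cong E$ be the diagonal, and let $e=(e_1,e_2,e_3)\in\{\pm1\}^3$. On the curve $e\Delta\cong E$ each $p_i$ has degree $1$, and $s$ is multiplication by $e_1+e_2+e_3$. Therefore
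\begin{equation} \label{key}
Y\cdot e\Delta=12-(e_1+e_2+e_3)^2=
\begin{cases}
3 & \text{if } e=\pm(1,1,1),\\
11 & \text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma} \label{irreducible}
The support of $Y$ is irreducible.
\end{lemma}
\begin{proof}
Since $X$ is irreducible, $S_3$ permutes the components of $Y$ transitively. It also preserves $\Delta$, so all components contribute equally to $Y\cdot\Delta=3$. Hence their number is $1$ or $3$.

Suppose it is $3$. The stabilizer of a component $Y_1$ is then generated by a transposition, say $(2\,3)$. So $p_1|_{Y_1}$ descends to a rational map $X\dashrightarrow E$, which assigns to a general divisor $a+b+c\in X$ one of its three points. By the universal property of the Albanese map, this rational map takes a constant value $u$ on a general Albanese fibre $X\cap F_t$. That fibre then lies in the line $D_u\cap F_t$, which is absurd because it has genus $3$.
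\end{proof}

\begin{theorem} \label{degree}
The bicanonical map of $X\in\gU$ is a morphism. If $X$ is not symmetric, it is birational. If $X$ is symmetric, it has degree $2$ and its involution is $j|_X$.
\end{theorem}
\begin{proof}
By Lemma \ref{restriction} we have $\phi=\Phi|_X$. Let $y$ be a general point of $Y$. The fibre of $\Phi$ through $\pi(y)$ consists of the points $\pi(ey)$ with $e\in\{\pm1\}^3$. Such a point lies on $X$ if and only if $ey\in Y$. As $y$ is general, Lemma \ref{irreducible} shows that this happens if and only if $eY=Y$. In that case $Y\cdot e\Delta=Y\cdot\Delta$, and \eqref{key} forces $e=\pm(1,1,1)$.

The element $-(1,1,1)$ induces $j$. So the fibre of $\phi$ through a general point $P\in X$ is $\{P\}$ if $j(X)\neq X$, and $\{P,j(P)\}$ if $j(X)=X$. Finally $j(P)\neq P$, because $\beta(j(P))=\ominus\beta(P)$ and $\beta(X)=E$.
\end{proof}

Together with Corollary \ref{symmetric}, this proves Theorem D.

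\section{Proof of Theorem C}

Fix $E$. The set $\gU$ is open and non-empty in $\PP^4$. By Corollary \ref{symmetric} its non-symmetric elements are dense in it, and by Theorem \ref{degree} the classifying morphism $\gU\to\mathscr{M}$ sends them into $\mathscr{M}^0$. Hence $\mathscr{M}^0$ is non-empty and its closure contains the image of $\gU$. As $E$ varies these images cover $\mathscr{M}$, by Theorem \ref{CC}. \qed

\part{Surfaces with a genus $2$ pencil}

\section{The surface $\cX$}

We define $A_\xi=\{\xi+a+(\ominus a)\mid a\in E\}$ for all $\xi\in E[2]$, including $\xi=0$. The points of order $2$ are the fixed points of $\ominus$ other than $0$. They are therefore the three points of $E$ on the line $z_1=z_2$, and each has the form $(\gamma:1:1)$ with $\gamma\neq0$.

\begin{proposition} \label{curves}
If $\xi$ has order $2$, then $\cX$ is the only element of $|\gD|$ containing $A_\xi$. The elements containing $A_0$ are those of $\gH$.
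\end{proposition}
\begin{proof}
The lines through $0$ are given by $x_1=x_2$, so $A_\xi=\rho(\{\xi\}\times\{x_1=x_2\})$. Put $x=(t,1,1)$. For $z=(\gamma,1,1)$ we find
\[
Q_1=\gamma t^4+2,\qquad Q_2=\gamma t^2+2t,\qquad Q_3=2t^2+\gamma,\qquad Q_4=Q_5=t^3+\gamma t+1.
\]
Comparing the coefficients of $t^4,t^3,t,t^2$ in this order shows that $Q_4=Q_5$ is the only linear relation. For $z=(0,1,-1)$ we find $Q_1=Q_2=Q_3=0$ and $Q_4=-Q_5=1-t^3$.
\end{proof}

\begin{remark}
This also recovers the criterion of \cite[Theorem 13.4]{Pol05}: if $X$ and the four paracanonical curves $X\cdot D_\xi$, $\xi\in E[2]$, are smooth, then $\phi$ is birational. Indeed, these curves are smooth and ample, so they are irreducible and dominate $E$. Hence $X$ contains none of the curves $A_\xi\subset D_\xi\cap F_\xi$, and it is not symmetric.
\end{remark}

Consider the vectors $U=(x_0^2,\,x_1^2,\,x_2^2)$ and $V=(x_1x_2,\,x_2x_0,\,x_0x_1)$. Their cross product $T=U\times V$ has components $T_i=x_i(x_{i+1}^3-x_{i+2}^3)$; these are the classical quartics of Desboves' formula for the tangential point on a Hesse cubic. The surface $\rho^{-1}(\cX)$ has equation
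\begin{equation} \label{det}
R:=Q_4-Q_5=\sum z_iT_i=\det(z,U,V)=0.
\end{equation}

\begin{proposition} \label{smooth}
The surface $\cX$ is smooth.
\end{proposition}
\begin{proof}
Since $\rho$ is \'etale, it suffices to treat $\{R=0\}\subset E\times\dP$. Let $(z,x)$ be a singular point. Then $\partial R/\partial x_k=\sum_iz_i\,\partial T_i/\partial x_k=0$ for all $k$, so $x$ is a zero of
\[
\det\Big(\frac{\partial T_i}{\partial x_k}\Big)=
\begin{vmatrix}
x_1^3-x_2^3 & 3x_0x_1^2 & -3x_0x_2^2\\
-3x_1x_0^2 & x_2^3-x_0^3 & 3x_1x_2^2\\
3x_2x_0^2 & -3x_2x_1^2 & x_0^3-x_1^3
\end{vmatrix}
=-8(x_0^3-x_1^3)(x_1^3-x_2^3)(x_2^3-x_0^3).
\]
The nine lines on which this vanishes are permuted transitively by $E[3]$, so we may assume $x_1=x_2$. There are three cases.
\begin{itemize}
\item $x=(t,1,1)$ with $t^3\neq1$. Then $R(\cdot,x)=(1-t^3)(z_1-z_2)$ has only simple zeros on $E$, so $(z,x)$ is not singular.
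\item $x=(t,1,1)$ with $t^3=1$. Then $\partial R/\partial x_0=3t^2(z_2-z_1)$ and $\partial R/\partial x_1=3(tz_0-z_2)$, so $z=(1:t:t)$. This point is not on $E$, since $\lambda^3\neq1$.
\item $x=(1,0,0)$. Then $\partial R/\partial x_1=-z_1$ and $\partial R/\partial x_2=z_2$, so $z=(1:0:0)$, which is not on $E$. \qedhere
\end{itemize}
\end{proof}

\begin{proposition} \label{pencil}
The surface $\cX$ carries a genus $2$ pencil.
\end{proposition}
\begin{proof}
For $t\in\mathbb{C}$ let $f_t\colon\dP\dashrightarrow\PP^2$ be the quadratic map $z=U+tV$. It commutes with $\sigma$ and $\tau$. The map $f_0$ squares the coordinates, so it is a morphism. The sextic $f_0^*E$ is smooth, because $E$ meets the coordinate triangle transversally and misses its vertices. Both properties are open in $t$. So for general $t$ the graph
\[
\Gamma_t=\{(f_t(x),x)\mid f_t(x)\in E\}\subset E\times\dP
\]
is isomorphic to a smooth plane sextic, and has genus $10$. It lies on $\{R=0\}$ by \eqref{det}, and $E[3]$ acts freely on it. Hence $\rho(\Gamma_t)\subset\cX$ is a smooth curve of genus $1+(10-1)/9=2$.

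The $T_i$ have no common factor, so $U$ and $V$ are independent outside a finite subset of $\dP$. Over the complement of this set, \eqref{det} says that $z=\mu U+\nu V$ for a unique ratio $(\mu:\nu)$. The rational function $\nu/\mu$ is $E[3]$-invariant, so it descends to $\cX$, and its general fibre is $\rho(\Gamma_t)$.
\end{proof}

\section{Proof of Theorem B}

\begin{lemma} \label{form}
Let $X\in\gH\cap\gU$ and let $S$ be its minimal resolution. Then $j$ acts trivially on $H^0(S,K_S)$.
\end{lemma}
\begin{proof}
Let $Q$ be the equation of $\rho^*X$. Let $\vartheta$ be a non-zero regular differential on $E$, and put $\Omega=\sum x_i\,dx_{i+1}\wedge dx_{i+2}$. The expression $(L/Q)\,\vartheta\wedge\Omega$ has degree $0$ in both $z$ and $x$, so it is a rational $3$-form on $E\times\dP$. Each factor is fixed by $\sigma$ and $\tau$, so it descends to a form on $E(3)$ with divisor $D_0-X$. The substitution $\iota$ fixes $L$ and $Q$, and changes the signs of both $\vartheta$ and $\Omega$. Hence the form is $j$-invariant, and so is its Poincar\'e residue along $X$. This residue is non-zero, so it generates $H^0(X,K_X)=H^0(S,K_S)$.
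\end{proof}

In view of Propositions \ref{curves}, \ref{smooth} and \ref{pencil}, the following statement completes the proof of Theorem B.

\begin{proposition} \label{unique}
If $X\in\gU$ carries a genus $2$ pencil, then $X=\cX$.
\end{proposition}
\begin{proof}
Blow up the minimal resolution $S$ of $X$ until the pencil becomes a fibration, with general fibre $G$. The hyperelliptic involutions of the fibres define a birational involution $h$ of $S$. It acts as $-1$ on $H^0(G,K_G)$ and as $+1$ on $H^0(G,2K_G)=\mathrm{Sym}^2H^0(G,K_G)$. A pluricanonical form is determined by its restrictions to the general fibres, so $h$ acts as $-1$ on $H^0(S,K_S)$ and as $+1$ on $H^0(S,2K_S)$.

The second property gives $\phi\circ h=\phi$. By Theorem \ref{degree}, $X$ is symmetric and $h=j$. The first property and Lemma \ref{form} now show that $X\notin\gH$. Hence $X=\cX$ by Corollary \ref{symmetric}.
\end{proof}

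\section{The non-standard case}

\begin{proposition} \label{nonstandard}
For every $E$, the general element of $\gH$ is a smooth surface whose bicanonical map has degree $2$ and which carries no genus $2$ pencil.
\end{proposition}
\begin{proof}
By Theorem \ref{degree} and Proposition \ref{unique}, it is enough to find one smooth element of $\gH$. We take $Q_1=\sum z_ix_i^4$. At a singular point we would have $z_ix_i^3=0$ for all $i$. A point of $E$ has at most one zero coordinate, so after applying a power of $\sigma$ we get $z_0=0$ and $x=(1,0,0)$. But then $Q_1(\cdot,x)=z_0$, which has only simple zeros on $E$.
\end{proof}

\begin{remark}
Two auxiliary statements of \cite{Pol05} about this case need correcting; Theorems A, B and C are not affected. First, Proposition \ref{curves} gives $h^0(\gD\otimes\mathscr{I}_{A_0})=4$, whereas \cite[Proposition 9.10]{Pol05} has the value $3$. Second, Rito \cite{Ri07} proved that if $p_g=q=1$, $g\neq2$, and $\phi$ factors through an involution whose quotient has non-negative Kodaira dimension, then that quotient is birational to a K3 surface. By Lemma \ref{form} this applies to $X/j$ for $X\in\gH\cap\gU$. Its Kodaira dimension is therefore $0$, and not $1$ as stated in \cite[Proposition 9.8]{Pol05}.
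\end{remark}

\end{document}
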